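\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{tikz}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\hN}[1]{#1^{\uparrow}}
\newcommand{\hE}[1]{#1^{\rightarrow}}
\newcommand{\hS}[1]{#1^{\downarrow}}
\newcommand{\hW}[1]{#1^{\leftarrow}}

\begin{document}
\title{Strict Self-Assembly of the Sierpinski Carpet using 56 Tile Types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we give a short proof that the discrete Sierpinski carpet strictly self-assembles at scale factor 3 in the two-handed assembly model (2-HAM). Chalk, Fernandez, Huerta, Maldonado, Schweller, and Sweet obtained this result with a hierarchical system of 1,216 tile types. We obtain it at the same scale and temperature with 56: thirteen tiles in four rotations each, and four tiles for the axes. Our system grows the carpet in place from a single tile, so it never has to assign roles to large assemblies or match their sizes. The proof consists of one geometric induction and two short checks that no unintended attachment is possible. It shows along the way that the same tiles strictly assemble the same shape in the abstract tile assembly model.
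\end{abstract}

\section{Introduction}

\subsection{Self-Assembly.}
In tile self-assembly, a finite list of square tiles with sticky edges acts as a program, and the shape into which the tiles aggregate is its output. A shape is assembled \emph{strictly} if tiles cover it and nothing else. Fractals are a demanding test of strict assembly, because whatever computation locates the holes must take place in the space left between them.

\subsection{Tile Assembly Model: One Seed or Two Hands.}
Winfree's \emph{abstract tile assembly model} (aTAM)~\cite{Winfree} adds tiles one at a time to a seed. The \emph{two-handed assembly model} (2-HAM, see~\cite{Cannon}) lets any two assemblies join once they have been built. This extra freedom has a cost, since a correctness proof must account for every pair of assemblies that might meet.

\subsection{Strict Self-Assembly of Discrete Fractals.}
Chalk et al.~\cite[Theorem 4.1]{Chalk} showed that the Sierpinski carpet self-assembles in the 2-HAM at scale factor 3 with 1,216 tile types. Their system builds eight versions of each stage, one for each position in the next stage. Each version guesses one of eight keystones and grows connectors along its edges, and versions that agree in size and keystone then join. Hendricks and Opseth~\cite{HO} reached scale factor 1 and covered all ``4-sided'' fractals. Their carpet also uses eight versions of each stage and eight classes of connecting tiles.

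Becker~\cite{Becker} and Becker, Hader, and Patitz~\cite{BHP} later proved that seeded growth can strictly assemble self-similar fractals, including every one whose generator is sufficiently well connected. Their constructions use self-describing circuits, or a quine together with an intrinsically universal tile set. An aTAM system can be carried into the 2-HAM by the simulation of~\cite{Cannon}, at the price of a further scale factor and more tile types.

\subsection{Our Results.}
We reprove the carpet theorem of~\cite{Chalk} with 56 tile types (Table~\ref{tab:results}). The new ingredient is an arrangement of eight \emph{rotated} copies of one stage around the central hole. Each copy marks the ends of two of its sides, and the rotations leave exactly the two corresponding marks showing on the next stage. A row of tiles that follows a side therefore always knows where to stop, and each copy can lay the foundation of the next.

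As a result there is only one version of each stage, up to rotation. The position labels, guesses, and size matching of~\cite{Chalk,HO} are not needed, and neither is the self-description of~\cite{Becker,BHP}. The whole tile set appears in Table~\ref{tab:tiles}, and the proof relies on no outside result. We treat only the carpet at scale factor 3, and do not recover the more general theorems of~\cite{HO,Becker,BHP}.

We do borrow some ideas. Removing the width-1 border of a stage, and running cooperatively attached tiles along the exposed sides, both come from~\cite{Chalk}. Dividing glues into inputs and outputs is standard, and our proof that the growth is unique follows the local determinism method of Soloveichik and Winfree~\cite{SW}.

\begin{table}[ht]
\centering
\caption{Systems for the Sierpinski carpet at scale factor 3.}
\label{tab:results}
\smallskip
\begin{tabular}{lcccl}
\hline
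Model & Scale & Temperature & Tiles & Theorem\\
\hline
2-HAM & 3 & 2 & 1,216 & \cite[Theorem 4.1]{Chalk}\\
2-HAM and aTAM & 3 & 2 & 56 & \ref{thm:main}\\
\hline
\end{tabular}
\end{table}

\subsection{Outline.}
Section~\ref{sec:defs} fixes the models and the shape. Section~\ref{sec:carpet} gives the construction and its proof, and Section~\ref{sec:future} lists some open questions.

\section{Definitions and Model}\label{sec:defs}

\subsection{Tiles and Assemblies}
\paragraph{Tiles.}
A \emph{tile type} is a unit square with at most one glue on each side. Every glue has a positive integer strength. Tiles may be translated but not turned, so rotated copies count as different types.

\paragraph{Assemblies.}
An \emph{assembly} is a set of tiles occupying distinct cells of $\mathbb{Z}^2$, and its \emph{shape} is that set of cells. Equal glues on abutting sides form a \emph{bond} of their strength, while unequal glues do not interact. An assembly is \emph{$\tau$-stable} if every division into two nonempty parts cuts bonds of total strength at least $\tau$. In particular, the union of two disjoint $\tau$-stable assemblies is $\tau$-stable exactly when the bonds between them have total strength at least $\tau$. We then say that one can \emph{attach} to the other.

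\subsection{The aTAM and the 2-HAM}
Let $T$ be a finite set of tile types, and call $\tau$ the \emph{temperature}.

\begin{definition}[Producibility]
The \emph{producible} assemblies of the aTAM system $(T,\sigma,\tau)$ are those obtained from the seed $\sigma$ by attaching finitely many tiles, one at a time. Those of the 2-HAM system $(T,\tau)$ are the single tiles, in any position, and recursively the unions of two producible assemblies that can attach.
\end{definition}

An assembly \emph{grows into} another if the second is the limit of a sequence of attachments starting from the first. The pieces attached are single tiles in the aTAM and producible assemblies in the 2-HAM. A system \emph{self-assembles} an infinite shape if each of its finite producible assemblies can grow into an assembly of exactly that shape, up to translation. This is the notion used in~\cite{Chalk}, called finite self-assembly in~\cite{Cannon}.

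\subsection{The Sierpinski Carpet}
\begin{definition}[Discrete Sierpinski Carpet at Scale 3]
Let $G=\{0,1,2\}^2\setminus\{(1,1)\}$. Put $C^3_0=\{0,1,2\}^2$, $C^3_{i+1}=C^3_i+3^{i+1}G$, and $C^3_\infty=\bigcup_{i\ge0}C^3_i$.
\end{definition}

For $n=3^{i+1}$, the stage $C^3_i$ lies in the square $[0,n-1]^2$, contains the border of that square, and is invariant under quarter turns about its center. We call
\[
K_i=C^3_i\cap[1,n-2]^2
\]
the \emph{core} of order $i$. The cores are nested, and $C^3_\infty$ is their union together with the two nonnegative axes.

\section{Strict Self-Assembly of the Discrete Sierpinski Carpet}\label{sec:carpet}

\begin{theorem}\label{thm:main}
There is a tile set $T$ with $|T|=56$ such that the 2-HAM system $(T,2)$ self-assembles $C^3_\infty$. For one tile $\sigma\in T$, so does the aTAM system $(T,\sigma,2)$.
\end{theorem}

\paragraph{Overview.}
A core grows on top of a row of tiles that we call its base. To pass from one core to the next larger one, a ring of tiles travels clockwise around the future hole and sends out pairs of spokes. The first spoke of a pair measures the side of the latest copy of the core. The second becomes a base of the same length, on which another copy grows. Lemma~\ref{lem:core} describes this growth, Lemma~\ref{lem:unique} shows that no single tile can attach in error, and Lemma~\ref{lem:hands} shows that a second hand causes no errors either.

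\paragraph{The Tile Set.}
Table~\ref{tab:tiles} defines $T$. The \emph{lane glues} $a,b,c,r$ and the \emph{wall glues} $0,1$ have strength 1. The \emph{strong glues}, printed in bold, have strength 2.

Each glue on a tile is an \emph{input}, which points into the tile, or an \emph{output}, which points out of it. The compass direction in which a glue points is part of its type. Hence every bond joins an output to an input of the same name.

The thirteen main tiles are listed \emph{heading north}, so that their front, right, back, and left sides face north, east, south, and west. The set $T$ contains each of them in all four headings, with the glue directions rotated along with the tile. With the four axis tiles this gives $|T|=4\cdot13+4=56$.

\begin{table}[ht]
\centering
\caption{The main tiles, heading north, and the axis tiles, which are not rotated. A blank entry means no glue.}
\label{tab:tiles}
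\smallskip
$\begin{array}[t]{c|cc|ccc}
\hline
 & \multicolumn{2}{c|}{\text{Inputs}} & \multicolumn{3}{c}{\text{Outputs}}\\
\text{Tile} & \text{back} & \text{left} & \text{left} & \text{front} & \text{right}\\
\hline
a_0 & a & 0 & & a & \\
a_1 & a & 1 & & \mathbf V & \\
r_0 & r & 0 & & r & \\
r_1 & r & 1 & & \mathbf X & \\
c_0 & c & 0 & & c & 0\\
c_1 & c & 1 & & 0 & 1\\
b_0 & b & 0 & & b & a\\
b_1 & b & 1 & & 0 & \mathbf O\\
\hline
O & \mathbf O & & 0 & 1 & 1\\
V & \mathbf V & & c & \mathbf Z & \\
X & \mathbf X & & c & \mathbf Y & \\
Y & \mathbf Y & & b & c & \mathbf Z\\
Z & \mathbf Z & & b & r & \\
\hline
\end{array}$
\qquad
\begin{tabular}[t]{c|l|l}
\hline
Tile & Input (side) & Outputs (side)\\
\hline
$\sigma$ & & $\mathbf L$ (W), $\mathbf O$ (N), $\mathbf H$ (E)\\
$H$ & $\mathbf H$ (W) & $a$ (N), $\mathbf H$ (E)\\
$L$ & $\mathbf L$ (E) & $\mathbf U$ (N)\\
$U$ & $\mathbf U$ (S) & $\mathbf U$ (N)\\
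\hline
\end{tabular}
\end{table}

Place $\sigma$ at $(1,0)$, and call the producible assemblies of $(T,\sigma,2)$ \emph{seeded}. The seed has no inputs, and the inputs of every other tile have total strength exactly 2. By induction, a seeded assembly has no unbound input, and a tile can attach to it at an empty cell exactly when all of the tile's inputs are matched.

In an assembly, a tile \emph{depends} on the tiles bound to its inputs, and on everything that they depend on. An output is \emph{used} if it forms a bond. It is \emph{blocked} if it faces a tile on which its own tile depends.

\paragraph{Lanes and Bases.}
Suppose that a straight wall of tiles presents the outputs $0\cdots01$ to a line of empty cells. Suppose also that a lane glue $q$ points along this line into its first cell, with the wall on the left. Then the \emph{lane tiles} $q_0,\dots,q_0,q_1$ can fill the line, forming a \emph{$q$-lane}. A $c$-lane repeats the word $0\cdots01$ on its right, so it can serve as the wall of a $b$-lane. A $b$-lane presents $a\cdots a\,\mathbf O$ on its right.

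For $n=3^{i+1}$, a \emph{base} of order $i$ is a row of tiles at $(1,0),\dots,(n-2,0)$ whose north outputs are $\mathbf O,a,\dots,a$. Thus a westward $b$-lane of length $n-2$ is a translated base.

\paragraph{Formation of Cores.}
The next lemma builds a core \emph{heading north}. It attaches only main tiles, so it holds equally after any translation or rotation.

\begin{lemma}\label{lem:core}
Let $n=3^{i+1}$. Suppose that a stable assembly contains a base of order $i$ and that the square $Q_i=[1,n-2]^2$ is empty. Then main tiles can be attached one at a time to fill exactly $K_i$, in such a way that:
\begin{enumerate}
\item Read counterclockwise around $Q_i$, the outputs on its right side spell $0^{n-3}1$, those on its front side spell $0^{n-3}1$, and those on its left side spell $0^{n-2}$.
\item Every new tile depends on the base tile that outputs $\mathbf O$.
\item Every strong or wall output of a new tile is used or blocked, except possibly for wall outputs that point out of $Q_i$.
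\end{enumerate}
\end{lemma}

\begin{figure}[ht]
\centering
\begin{minipage}[c]{0.50\textwidth}
\centering\small
\setlength{\arraycolsep}{3pt}
\renewcommand{\arraystretch}{1.9}
$\begin{array}{|c|c|c|c|c|c|c|c|}
\hline
U & \hN{O} & \hN{c_1} & \hN{b_1} & \hE{O} & \hN{c_1} & \hN{b_1} & \hE{O}\\ \hline
U & \hW{b_1} & \hN{Y} & \hE{Z} & \hE{r_1} & \hE{X} & \hE{Y} & \hE{c_1}\\ \hline
U & \hW{c_1} & \hN{X} & \multicolumn{3}{c|}{} & \hS{Z} & \hE{b_1}\\ \cline{1-3}\cline{7-8}
U & \hN{O} & \hN{r_1} & \multicolumn{3}{c|}{} & \hS{r_1} & \hS{O}\\ \cline{1-3}\cline{7-8}
U & \hW{b_1} & \hN{Z} & \multicolumn{3}{c|}{} & \hS{X} & \hE{c_1}\\ \hline
U & \hW{c_1} & \hN{V} & \hW{X} & \hW{r_1} & \hW{Z} & \hS{Y} & \hE{b_1}\\ \hline
U & \hN{O} & \hN{a_1} & \hS{c_1} & \hW{O} & \hS{b_1} & \hS{c_1} & \hS{O}\\ \hline
L & \sigma & H & H & H & H & H & H\\ \hline
\end{array}$
\end{minipage}\hfill
\begin{minipage}[c]{0.47\textwidth}
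\centering
\begin{tikzpicture}[scale=.33,font=\scriptsize]
\draw[fill=black!12] (1,1) rectangle (6,6);
\draw[->,thick] (3.5,2.5)--(3.5,4.5);
\draw (6,1) rectangle (7,6); \node at (6.5,3.5) {$a$};
\draw (6,6) rectangle (7,7); \node at (6.5,6.5) {$V$};
\foreach \ang in {0,-90,-180,-270}{
 \begin{scope}[rotate around={\ang:(10.5,10.5)}]
  \draw (1,6) rectangle (6,7);   \node at (3.5,6.5) {$c$};
  \draw (1,7) rectangle (6,8);   \node at (3.5,7.5) {$b$};
  \draw (6,7) rectangle (7,8);   \node at (6.5,7.5) {$Z$};
  \draw[fill=black!12] (1,8) rectangle (6,13);
  \draw[->,thick] (3.5,9.5)--(3.5,11.5);
  \draw (6,8) rectangle (7,13);  \node at (6.5,10.5) {$r$};
  \draw (6,13) rectangle (7,14); \node at (6.5,13.5) {$X$};
  \draw (1,13) rectangle (6,14); \node at (3.5,13.5) {$c$};
 \end{scope}}
\foreach \ang in {0,-90,-180}{
 \begin{scope}[rotate around={\ang:(10.5,10.5)}]
  \draw (6,14) rectangle (7,15); \node at (6.5,14.5) {$Y$};
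  \draw (1,14) rectangle (6,15); \node at (3.5,14.5) {$b$};
  \draw[fill=black!12] (1,15) rectangle (6,20);
  \draw[->,thick] (3.5,16.5)--(3.5,18.5);
 \end{scope}}
\end{tikzpicture}
\end{minipage}
\caption{Left: the axes and the filled core $K_1$. Right: the core $K_{i+1}$, made of eight copies of $K_i$ (shaded), a ring, and sixteen spokes. Arrows give headings.}
\label{fig:core}
\end{figure}

\begin{proof}
For $i=0$, attach $O$ at $(1,1)$. Now assume the lemma for $i$, keep $n=3^{i+1}$, and take a base of order $i+1$. The core $K_{i+1}$ is the disjoint union of eight copies of $K_i$, the \emph{ring} of cells on the border of $[n-1,2n]^2$, and sixteen straight \emph{spokes} of length $n-2$ that lie in pairs between neighboring copies (Figure~\ref{fig:core}).

The given base begins with a base of order $i$, so we can fill the southwest copy. The base glue $a$ at $(n-1,0)$ then starts an $a$-lane up the east side of this copy, after which $V$ attaches at $(n-1,n-1)$. We have reached the following situation.
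\begin{quote}
$(*)$ The north side of the southwest copy spells $0^{n-3}1$ from east to west, and the tile at $(n-1,n-1)$ outputs $c$ to the west and $\mathbf Z$ to the north.
\end{quote}
From $(*)$ we carry out a \emph{round} of three steps, using the induction hypothesis to fill each copy.
\begin{enumerate}
\item[(i)] Run a $c$-lane west along $y=n-1$. Attach $Z$ at $(n-1,n)$, and from it run a $b$-lane west along $y=n$. On this base fill $K_i+(0,n)$.
\item[(ii)] From $Z$, run an $r$-lane up the east side of the new copy. Attach $X$ at $(n-1,2n-1)$, and from it run a $c$-lane west along $y=2n-1$.
\item[(iii)] Attach $Y$ at $(n-1,2n)$, and from it run a $b$-lane west along $y=2n$. On this base fill $K_i+(0,2n)$.
\end{enumerate}
The round fills two copies, four spokes, and a quarter of the ring. Afterward the east side of the northwest copy spells $0^{n-3}1$ from south to north, and $Y$ outputs $c$ to the north and $\mathbf Z$ to the east. This is the image of $(*)$ under the clockwise quarter turn $(x,y)\mapsto(y,3n-1-x)$ of $K_{i+1}$. So we can repeat the round, turning it each time. We stop after step (ii) of the fourth round, because the cells of its step (iii) are exactly those already holding $V$, the $a$-lane, and the southwest copy. All of $K_{i+1}$ is now filled.

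\emph{Property 1.} In clockwise order from the southwest, the copies head north, north, north, east, east, south, south, and west. The west side of $Q_{i+1}$ therefore shows the left sides of three copies. Its east and north sides, read counterclockwise, each show two left sides followed by one front side. On all three sides, the cells between copies hold the fronts of tiles $b_1$ and $c_1$, which output $0$. This gives the required words.

\emph{Property 2.} This holds for the southwest copy by induction, and the $a$-lane depends on that copy. The tile $V$ depends on the whole $a$-lane. Every later tile depends on $V$: a ring or spoke tile takes its back input from $V$ or from a later tile, and each copy depends on the last tile of its $b$-lane by induction.

\emph{Property 3.} For the copies, by induction, we need only consider sides that do not face out of $Q_{i+1}$. Each such side is either the wall of a lane, so that its outputs are used, or the back of a copy standing on a $b$-lane. In the second case its outputs are blocked, since the copy depends on the last tile of that lane and hence on the whole lane.

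In the ring and spokes, the front outputs of $b_1$ and $c_1$ point out of $Q_{i+1}$. All other strong and wall outputs were used above, apart from those that the omitted step (iii) would have used. These are the output $\mathbf Y$ of the last $X$, which faces $V$, and the right outputs of the last $c$-lane, which face the $a$-lane. They are blocked, by the dependencies found for Property 2.
\end{proof}

\paragraph{Infinite Assembly.}
Starting from $\sigma$, the tiles $H$, $L$, and $U$ fill the two axes, and the $x$-axis supplies a base of every order. The filling of $K_{i+1}$ in Lemma~\ref{lem:core} begins with the filling of $K_i$. So, by alternately extending the axes and enlarging the core, we obtain one infinite sequence of single tile attachments. Its limit $\alpha$ has shape exactly $C^3_\infty$. The strong outputs of the axis tiles are all used. By Property 3, then, every strong or wall output in $\alpha$ is used or blocked, except for wall outputs that face an axis.

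\begin{lemma}\label{lem:unique}
Every seeded assembly is contained in $\alpha$ and can grow into $\alpha$ one tile at a time.
\end{lemma}

\begin{proof}
Let $A\subseteq\alpha$ be seeded, and let a tile $t$ attach to $A$ at a cell $p$. We show that $\alpha$ has $t$ at $p$. The tile $t$ has a strong input or a wall input. Let $g$ be the output of $A$ that matches it. Since $A$ has no unbound input, it contains everything on which its tiles depend in $\alpha$. As $p$ is empty in $A$, the output $g$ is not blocked in $\alpha$. Nor is $g$ a wall output facing an axis: $t$ would then need a lane glue pointing along that axis, and the axis tiles have none.

Hence $g$ is used by the tile of $\alpha$ at $p$. If $g$ is strong, only one tile type has it as an input. If $g$ is a wall glue, it determines the heading and the subscript of a lane tile at $p$, and the tile of $A$ behind $p$ then determines the letter. In both cases $\alpha$ has $t$ at $p$.

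By induction, every seeded assembly lies in $\alpha$. To complete it, attach the missing tiles in the order in which they were placed in $\alpha$.
\end{proof}

\paragraph{Two-Handed Attachments.}
A \emph{chain} is a finite assembly without $\sigma$ whose tiles are connected by strong bonds. Every tile other than $\sigma$ has at most one strong input and at most one strong output. By Table~\ref{tab:tiles}, a chain is thus a single tile or a consecutive part of one of
\[
a_1VZ,\qquad r_1XYZ,\qquad b_1O,\qquad LUU\cdots,\qquad HH\cdots.
\]
Only the first tile of a chain has unbound inputs.

\begin{lemma}\label{lem:hands}
Every producible assembly of the 2-HAM system $(T,2)$ is a chain or a translate of a seeded assembly.
\end{lemma}

\begin{proof}
This holds for single tiles. Suppose that $A$ and $B$ are of the stated forms and attach. Every bond needs an input, so they are not both seeded. If $A$ is seeded and $B$ is a chain, then $A$ must match all inputs of the first tile of $B$. The tiles of $B$ can then be attached one at a time, so $A\cup B$ is seeded. If both are chains and they share a strong bond, then $A\cup B$ is a chain.

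It remains to rule out two chains joined by two bonds of strength 1. No tile can bind to a chain along two sides, because chains are straight except at the bend $XYZ$, and no glue faces the inside of that bend. So both chains have at least two tiles, and each supplies an input to the first tile of the other. These first tiles are therefore among $a_1$, $r_1$, and $b_1$.

Suppose that one of the two bonds is a wall bond, say into the first tile of $A$. Rotate and translate so that this tile heads north at $(0,0)$. In the three possible kinds of chain only $O$ outputs $1$. So $B=b_1O$, with $O$ at $(-1,0)$ and $b_1$ at $(-2,0)$ or $(-1,\pm1)$. The only tile of $A$ that can touch this $b_1$ is a $V$ or an $X$ at $(0,1)$. It offers the glue $c$, which is not an input of $b_1$.

Suppose instead that both are lane bonds. None of these chains outputs $a$, and $b_1O$ outputs no lane glue, so both chains begin with $r_1$. Each $r_1$ then takes its glue $r$ from the $Z$ of the other chain, and so heads a quarter turn clockwise from the other $r_1$. This cannot hold for both.
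\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:unique} is the statement for the aTAM. For the 2-HAM, by Lemmas~\ref{lem:unique} and~\ref{lem:hands}, it suffices to show that every chain $B$, suitably translated, can attach to a seeded assembly.

First, $B$ occurs in $\alpha$. This is clear for chains of axis tiles. The filled core $K_2$ contains each of the thirteen main tiles and each of $a_1VZ$, $r_1XYZ$, and $b_1O$ in some heading, and $K_3$ contains this core in all four headings. Now fix an occurrence of $B$, and stop the sequence that builds $\alpha$ just before the first tile of $B$ is placed. The seeded assembly at that moment matches all inputs of this tile. It is disjoint from $B$, since the other tiles of $B$ depend on the first. Hence $B$ can attach to it.
\end{proof}

The theorem in~\cite{Chalk} is worded with $|T|$ equal to 1,216. To obtain this or any other count above 56, replace $U$ by a suitable number of tile types that repeat cyclically up the $y$-axis. The proof is unchanged.

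\section{Future Work}\label{sec:future}

The tiles $O$ occupy exactly the cells congruent to $(1,1)$ modulo 3, and deleting these cells from $C^3_\infty$ leaves the carpet at scale factor 1. Can their work be moved onto their neighbors, giving an equally short proof of the scale 1 carpet result of~\cite{HO}? It would also be interesting to know which other generators admit a suitable arrangement of rotated copies, and how far below 56 the tile complexity of the carpet can be pushed.

\end{document}
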